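\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\be}{{\bf e}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tk}{\tilde\kappa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
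\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\num}{num}

\begin{document}

\title[Uniform Gieseker walls and the nef cone]{Uniform Gieseker walls and the nef cone of the moduli space of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a smooth complex projective surface $X$ and an ample divisor $H$. We compute the Gieseker wall in every $(H,D)$-slice for every Chern character of rank at least $2$ whose discriminant exceeds an explicit constant. The constant is independent of the rank, the first Chern class and $D$, and it varies continuously with $H$. In the same range we determine the entire determinantal nef cone of the moduli space of sheaves. It is rational polyhedral, and each facet is orthogonal to a rational curve. We also show that the formula of Coskun and Huizenga for the Gieseker wall holds above a bound independent of the rank if and only if $X$ has Picard rank one.
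\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $X$, an ample divisor $H$ and a $\Q$-divisor $D$. Let $\bv\in K_{\num}(X)$ have rank $r>0$, total slope $\nu=c_1/r$ and discriminant $\Delta=\frac12\nu^2-\ch_2/r$. The pair $(H,D)$ determines a moduli space $M_{H,D}(\bv)$ of twisted Gieseker semistable sheaves and a half-plane of Bridgeland stability conditions, the $(H,D)$-slice. The \emph{Gieseker wall} is the outermost semicircular wall, left of the vertical wall, that destabilizes one of these sheaves.

Coskun and Huizenga \cite{CH18} prove that the Gieseker wall is the wall $W(\be,\bv)$ of an \emph{extremal character} $\be$, once $\Delta$ exceeds an unspecified constant depending on $X$, $H$, $D$, $r$ and $c_1$. When there are no strictly semistable sheaves, this gives a divisor on the boundary of the nef cone. Since the constant depends on $D$, in higher Picard rank the result describes only part of the boundary for any one moduli space.

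In this paper, we remove the dependence on $D$, $r$ and $c_1$ and make the constant explicit. Let $h=H/\sqrt{H^2}$, and give $N^1(X)_\R$ the Euclidean norm $\|\xi\|^2=2(h\cdot\xi)^2-\xi^2$. Let $R\geq1$ be the least number such that every point is within distance $R$ of the lattice $\Lambda$ of integral classes. Let $\Gamma\geq 1$ be the least number such that $\|C\|\leq\Gamma\,h\cdot C$ for all curves $C\subset X$. Put
$$\kappa=|\chi(\OO_X)|+\|K_X\|^2+\Gamma^2R^2.$$
This is a continuous function of the ray spanned by $H$.

The extremal character does not give the right wall in such a large range. We replace it by the following classes. Throughout, \emph{semistable} means $(H,D)$-twisted Gieseker semistable of positive rank, and a class is semistable if it is the class of a semistable sheaf.

\begin{definition}\label{def-adm}
A class $\bw$ is \emph{admissible} for $\bv$ if the following hold.
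\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The class $\bw$ is a nonempty sum of semistable classes whose reduced twisted Hilbert polynomials are at most that of $\bv$.
\item\label{A2} The class $\bv-\bw$ is either a nonempty sum of semistable classes whose reduced twisted Hilbert polynomials exceed that of $\bv$, or the class of a line bundle on an integral curve.
\item\label{A3} We have $h\cdot(c_1(\bw)-r(\bw)\nu)\geq-21R$.
\end{enumerate}
\end{definition}

Up to subtracting multiples of the class $\pt$ of a point, there are finitely many admissible classes.

\begin{theorem}\label{thm-wall}
Suppose $r\geq2$ and $\Delta\geq10^5\kappa$. For every $D$, the Gieseker wall in the $(H,D)$-slice is the largest numerical wall $W(\bw,\bv)$ left of the vertical wall with $\bw$ admissible. Between this wall and the vertical wall, the Bridgeland semistable objects of class $\bv$ are exactly the semistable sheaves. There is a nonconstant map $\PP^1\to M_{H,D}(\bv)$ given by a family of sheaves that are $S$-equivalent along the wall.
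\end{theorem}

We also determine when the original formula is valid. Let $\tilde R$ be the covering radius of $\Lambda\cap H^\perp$ in $H^\perp$, and put $\tk=\kappa+\tilde R^2$. Let $b_D$ be the orthogonal projection of $D+\frac12K_X-\nu$ to $H^\perp$.

\begin{theorem}\label{thm-sharp}
Suppose $r\geq2$ and $\Delta\geq10^5\tk$, and let $\be$ be an extremal character for $\bv$.
\begin{enumerate}
\item If $X$ has Picard rank one, then $W(\be,\bv)$ is the Gieseker wall.
\item If $\Delta\geq\frac{r-1}{2}\big(\|b_D\|+15\sqrt{\tk}\big)^2$, then $W(\be,\bv)$ is the Gieseker wall.
\item Suppose $r\geq3$ and $H\cdot c_1(\bv)/e\equiv-1\pmod r$, where $e>0$ generates $H\cdot\Lambda$. If $\|b_D\|\geq15\sqrt{\tk}$ and $\Delta\leq\frac{r-1}{2}\big(\|b_D\|-15\sqrt{\tk}\big)^2$, then $W(\be,\bv)$ is not the Gieseker wall.
\end{enumerate}
\end{theorem}

If the Picard rank is at least $2$, then for any fixed $D$, part (3) applies to characters of arbitrarily large rank with $\|b_D\|$ bounded and $\Delta$ growing linearly in $r$. Thus the linear growth in (2) is necessary, and the leading term $\frac{r-1}{2}\|b_D\|^2$ is sharp.

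\subsection*{Applications to birational geometry}
Determinantal divisor classes are indexed by the space $\Theta$ of real linear functionals on $K_{\num}(X)$ that vanish on $\bv$. We call $\theta\in\Theta$ \emph{nef} if its divisor class has nonnegative degree on every family of semistable sheaves of class $\bv$ over a smooth projective curve (see \S\ref{ssec-pos}). If there are no strictly semistable sheaves, this is nefness on $M_{H,D}(\bv)$.

\begin{theorem}\label{thm-nef}
Suppose $r\geq2$ and $\Delta\geq10^5\kappa$. Then $\theta\in\Theta$ is nef if and only if
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} $\theta(\pt)\geq0$,
\item\label{N2} $\theta$ vanishes on the Jordan--H\"older factors of all semistable sheaves of class $\bv$, and
\item\label{N3} $\theta(\bw)\leq0$ for every admissible class $\bw$.
\end{enumerate}
The cone of nef classes in $\Theta$ is rational polyhedral. Each facet is cut out by a family of semistable sheaves over $\PP^1$.
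\end{theorem}

Condition \ref{N2} is vacuous if there are no strictly semistable sheaves. The cone is polyhedral even when the nef cone of $X$ is not. When the rank and $H\cdot c_1/e$ are coprime and $\Delta\geq10^5\tk$, admissible classes of a single slope suffice (Proposition \ref{prop-coprime}). Theorem \ref{thm-nef} gives the whole nef cone whenever determinantal classes span the N\'eron--Severi space. By a theorem of Jun Li \cite{Li96}, this is so for the rank $2$ moduli spaces on regular surfaces considered in \cite[\S7]{CH18}.

We do not treat non-determinantal classes or rank one, and we have not optimized the factor $10^5$. Some dependence on $H$ is to be expected, since on ruled surfaces the bound for the existence of stable bundles already depends on $H$ \cite{LQ94}. As in \cite{CH18}, the answer is expressed through the set of semistable classes, and it is shown there that this cannot be avoided.

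Uniform results were previously known on special surfaces. On $\PP^2$, Li and Zhao \cite{LZ19} give a numerical criterion for all walls, and they show that the formula of \cite{CH16} holds for primitive characters with $\Delta\geq10$. Theorem \ref{thm-sharp}(1) gives a bound of this kind on every surface of Picard rank one. For K3, abelian and Enriques surfaces, see \cite{BM14b}, \cite{YY14} and \cite{Nu16}. Hilbert schemes of points are treated one slice at a time in \cite{Bo16}. Bertram and Martinez \cite{BeM} construct polyhedral regions of ample determinantal classes on arbitrary surfaces, and we follow them in indexing stability conditions by classes orthogonal to $\bv$.

Our overall plan is that of \cite{CH18}: we bound the wall, apply the Positivity Lemma of Bayer and Macr\`i \cite{BM14a}, and construct orthogonal curves from extensions. The curves in \cite{CH18} come from an induction on the rank that uses O'Grady's theorem and enlarges $\Delta$ at each step. We instead choose a pair of sheaves that is as close to semistable as possible, and show that minimality forces all of its nonsplit extensions to be semistable.

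\subsection*{Organization of the paper}
In \S\ref{sec-prelim}, we fix notation and prove an existence statement for semistable sheaves. In \S\ref{sec-bound}, we show that \ref{N1}--\ref{N3} make all semistable sheaves Bridgeland semistable. In \S\ref{sec-curves}, we construct the curves and prove Theorems \ref{thm-wall} and \ref{thm-nef}. In \S\ref{sec-extremal}, we treat the coprime case and prove Theorem \ref{thm-sharp}. In \S\ref{sec-example}, we complete an example on $\PP^1\times\PP^1$ begun in \cite{CH18}.

\section{Preliminaries}\label{sec-prelim}

In this section $\bv$ is any class of positive rank. General references are \cite{HL10} and \cite{MW97} for sheaves, and \cite{MS17} for stability conditions. All classes are numerical.

\subsection{Basic definitions}
We use coordinates centered at $\bv$. For a class $\bx$, write
$$e^{-\nu}\ch(\bx)=\big(r(\bx),\ d(\bx)h+c(\bx),\ z(\bx)\big),\qquad c(\bx)\in H^\perp.$$
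Thus $d(\bv)=0$, $c(\bv)=0$ and $z(\bv)=-r\Delta$. If $r(\bx)>0$, put $\mu(\bx)=d(\bx)/r(\bx)$ and $\xi(\bx)=c(\bx)/r(\bx)$. Then
\begin{equation}\label{eq-z}
z(\bx)/r(\bx)=\tfrac12\mu(\bx)^2-\tfrac12\|\xi(\bx)\|^2-\Delta(\bx).
\end{equation}
If $\bv=\bw+\bu$ and $0<s=r(\bw)<r$, it follows that
\begin{equation}\label{eq-sum}
r\Delta=s\Delta(\bw)+(r-s)\Delta(\bu)+\frac{r}{2s(r-s)}\big(\|c(\bw)\|^2-d(\bw)^2\big).
\end{equation}
In particular, only finitely many such decompositions have $|d(\bw)|$ bounded above and $\Delta(\bw),\Delta(\bu)$ bounded below by given constants.

For classes $\bx,\by$ of positive rank whose total slopes differ by $\eta$, Riemann--Roch and the inequality $|K_X\cdot\eta|\leq\frac12(\|K_X\|^2+\|\eta\|^2)$ give
\begin{equation}\label{eq-euler}
\frac{\chi(\bx,\by)}{r(\bx)r(\by)}\leq\kappa-R^2+\tfrac34(\mu(\bx)-\mu(\by))^2-\tfrac14\|\xi(\bx)-\xi(\by)\|^2-\Delta(\bx)-\Delta(\by).
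\end{equation}
For sheaves $Y,Y'$ we have $\dim\Ext^1(Y,Y')\geq-\chi(Y,Y')$.

Sheaves are coherent and may have torsion. We write $\bar Y$ for $Y$ modulo torsion. The \emph{slopes} of $Y$ are the values of $\mu$ on the slope Harder--Narasimhan factors of $\bar Y$. If $Y\neq0$ is torsion-free with factors $G_i$, then the Bogomolov inequality $\Delta(G_i)\geq0$ and Cauchy--Schwarz give
\begin{equation}\label{eq-bog}
z(Y)\leq\sum_i\frac{d(G_i)^2}{2r(G_i)}-\frac{\|c(Y)\|^2}{2r(Y)}.
\end{equation}
If the slopes are all nonnegative or all nonpositive, the sum is at most $\frac12d(Y)^2$. If the slopes lie in $[-a,a]$, then \eqref{eq-bog} implies $\Delta(Y)\geq-\frac12a^2$.

It follows that there are finitely many admissible classes of rank less than $r$. For those of rank $r$, the curve in \ref{A2} has bounded degree and $\ch_2$ is bounded above. This proves the finiteness claimed after Definition \ref{def-adm}.

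\subsection{Extensions and existence of semistable sheaves}
Consider the polynomial
$$p(\bx)(n)=\chi(\bx(nH-D))-\frac{r(\bx)}{r}\chi(\bv(nH-D)).$$
We order polynomials by their values for $n\gg0$, and pairs lexicographically. Let $\cF$ be the category of sheaves all of whose subsheaves have $p\leq0$. Let $\cQ$ be the category of sheaves all of whose nonzero quotients have $p>0$. Both are closed under extensions. Sheaves in $\cF$ are torsion-free with nonpositive slopes. Sheaves in $\cQ$ have nonnegative slopes, and $\cQ$ contains all torsion sheaves.

By the Harder--Narasimhan filtration, each sheaf $Y$ has a unique subsheaf $Y_+\in\cQ$ with $Y/Y_+\in\cF$. A sheaf $E$ of class $\bv$ is semistable if and only if $E_+=0$. The additive function
$$\psi(\bx)=(p(\bx),-r(\bx))$$
is positive on nonzero sheaves in $\cQ$ and negative on nonzero sheaves in $\cF$.

We use the classical principle that reversing an extension reduces instability, in the following form.

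\begin{lemma}\label{lem-flip}
Let $\varphi$ be an additive function on an abelian category with values in a totally ordered abelian group. Suppose $\varphi$ is positive on the nonzero quotients of $S$ and negative on the nonzero subobjects of $T$. If $0\to T\to Y\to S\to0$ does not split, then $\varphi(Y')<\varphi(S)$ for every subobject $Y'\subset Y$.
\end{lemma}

\begin{proof}
If $I$ is the image of $Y'$ in $S$, then $\varphi(Y')=\varphi(S)-\varphi(S/I)+\varphi(Y'\cap T)$. This is less than $\varphi(S)$ unless $Y'\to S$ is an isomorphism.
\end{proof}

The existence of stable sheaves of large discriminant is well known \cite{HiL,LQ94}. We need a version that is uniform in the rank.

\begin{lemma}\label{lem-exist}
Every class of positive rank with discriminant greater than $14\kappa$ is semistable. In particular, for any positive rank and any first Chern class there is a semistable class with discriminant in $(14\kappa,15\kappa]$.
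\end{lemma}

\begin{proof}
We may take the class to be $\bv$. Choose $m_j\in\Lambda$ within distance $R$ of $j\nu$ for $0\leq j\leq r$, with $m_0=0$ and $m_r=c_1(\bv)$. A direct sum of line bundles of classes $m_j-m_{j-1}$ has slopes in $[-2R,2R]$ and discriminant at most $2R^2$. A suitable subsheaf of finite colength has class $\bv$.

Among the torsion-free sheaves $E$ of class $\bv$ with slopes in $[-2R,2R]$, choose one minimizing $\psi(E_+)$. This is possible because $E_+$ has finitely many possible classes by \eqref{eq-sum}. Suppose $S=E_+$ is nonzero, and let $T=E/S$. Then $\Delta(S),\Delta(T)\geq-2R^2$, so \eqref{eq-sum} gives
$$\Delta\leq\Delta(S)+\Delta(T)+2R^2+\tfrac18\|\xi(S)-\xi(T)\|^2.$$
By \eqref{eq-euler}, $\chi(S,T)/(r(S)r(T))\leq\kappa+13R^2-\Delta<0$. A nonsplit extension $0\to T\to E'\to S\to0$ now contradicts minimality, by Lemma \ref{lem-flip}.
\end{proof}

\subsection{Bridgeland stability}\label{ssec-bridge}
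For $b\in H^\perp$ and $t\in\R$, define
$$\theta_{t,b}(\bx)=z(\bx)+\Delta\,r(\bx)+t\,d(\bx)-b\cdot c(\bx).$$
These are exactly the elements of $\Theta$ with $\theta(\pt)=1$. By Riemann--Roch, $p(\bx)(n)=\theta_{t,b_D}(\bx)$ for $t=n\sqrt{H^2}$. For $r(\bx)>0$, put $\Delta_b(\bx)=\Delta(\bx)+\frac12\|\xi(\bx)-b\|^2$. Then
\begin{equation}\label{eq-theta}
\theta_{t,b}(\bx)/r(\bx)=t\mu(\bx)+\tfrac12\mu(\bx)^2+\Delta_b(\bv)-\Delta_b(\bx).
\end{equation}
In the notation of \cite{CH18}, $\Delta_{b_D}=H^2\,\overline\Delta_{H,D}$.

Let $\cA_\beta$ be the tilt of $\Coh(X)$ consisting of the two-term complexes for which $H^{-1}$ is torsion-free with slopes at most $\beta$ and $H^0$ has slopes greater than $\beta$. For $\alpha>0$, the central charge
$$Z=-\ch_2^{\nu+b+\beta h}+\tfrac12\alpha^2\ch_0+i\,h\cdot\ch_1^{\nu+b+\beta h}$$
defines a stability condition with heart $\cA_\beta$ \cite{Br08,AB13,MS17}. For $b=b_D$ these form the $(H,D)$-slice, up to an affine change of coordinates.

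The vertical wall for $\bv$ is $\beta=0$. The numerical walls to its left are the nested semicircles $W_t$ with center $-t$ and radius $\sqrt{t^2-2\Delta_b(\bv)}$, for $t>\sqrt{2\Delta_b(\bv)}$. The semistable objects of class $\bv$ and their destabilizing sequences do not change along $W_t$ \cite{Ma14,MS17}. Let $\sigma_{t,b}$ be the top point of $W_t$. Its heart is $\cA_{-t}$ and its central charge is
$$Z(\bx)=-\theta_{t,b}(\bx)+i\,(d(\bx)+t\,r(\bx)).$$
Hence a class $\bw$ with $d(\bw)\neq 0$ defines the wall $W_t$ exactly when $\theta_{t,b}(\bw)=0$.

Write $\theta=\theta_{t,b}$ and $\sigma=\sigma_{t,b}$. An object of $\cA_{-t}$ with $\theta=0$ is $\sigma$-semistable if and only if all its subobjects have $\theta\leq0$. For $Y\in\cA_{-t}$, let $Y^>\subset Y^\geq$ be the terms of the $\sigma$-Harder--Narasimhan filtration that collect the factors with $\theta>0$ and $\theta\geq0$, respectively. Then:
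\begin{itemize}
\item nonzero quotients of $Y^>$ have $\theta>0$, and subobjects of $Y/Y^>$ have $\theta\leq0$;
\item quotients of $Y^\geq$ have $\theta\geq0$, and nonzero subobjects of $Y/Y^\geq$ have $\theta<0$.
\end{itemize}

\subsection{The Positivity Lemma}\label{ssec-pos}
Any $\theta\in\Theta$ has the form $-\chi({\bf a}\otimes-)$ for a unique real class ${\bf a}\in\bv^\perp$. Its divisor class is the image of ${\bf a}$ under the Donaldson homomorphism. On a flat family $\cE$ of sheaves of class $\bv$ over a smooth projective curve, this divisor has degree
$$\deg_\cE\theta=-\theta([R\pi_{X*}\cE]).$$
If there are no strictly semistable sheaves, then by Tsen's theorem every map from a smooth projective curve to $M_{H,D}(\bv)$ comes from such a family. We call $\theta$ \emph{rational} if it takes rational values on $K_{\num}(X)$.

\begin{theorem}[{\cite[Lemma 3.3]{BM14a}}]\label{thm-pos}
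Let $\theta_{t,b}$ be rational, with $t>\sqrt{2\Delta_b(\bv)}$. If all members of $\cE$ are $\sigma_{t,b}$-semistable, then $\deg_\cE\theta_{t,b}\geq0$. Equality holds if and only if two general members are $S$-equivalent for $\sigma_{t,b}$.
\end{theorem}

\section{Bounding the Gieseker wall}\label{sec-bound}

From now on, $r\geq2$ and $\Delta\geq10^5\kappa$, so $\sqrt\Delta\geq300\,\Gamma R$. Let $\cN\subset\Theta$ be the rational polyhedral cone defined by \ref{N1}--\ref{N3}. In this section we fix
$$\theta=\theta_{t,b}\in\cN.$$
The class $b$ is arbitrary and need not equal $b_D$. We show that every semistable sheaf of class $\bv$ is semistable for $\sigma=\sigma_{t,b}$.

\subsection{The size of the wall}
Put $M=\Delta+2\|b\|\sqrt\Delta$.

\begin{lemma}\label{lem-large}
There is an admissible class $\bw$ with $d(\bw)<0$, and $t\geq rM/(20R)$. Consequently
\begin{equation}\label{eq-t}
t\geq15\,r\Gamma\sqrt\Delta,\qquad t\geq30\,r\Gamma\|b\|,\qquad t^2>200\,r\Delta_b(\bv).
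\end{equation}
\end{lemma}

\begin{proof}
Let $s=\lfloor r/2\rfloor\geq r/3$. Let $\xi_0=\sqrt\Delta\,b/\|b\|$, or $\xi_0=0$ if $b=0$. By Lemma \ref{lem-exist}, there is a semistable class $\bw$ of rank $s$ with $\Delta(\bw)\leq15\kappa$ and with $c_1(\bw)$ within distance $R$ of $s\nu-2Rh+s\xi_0$. Then
$$-3R\leq d(\bw)\leq-R,\qquad\|\xi(\bw)-\xi_0\|\leq\sqrt\Delta/300,\qquad\|\xi(\bw)\|^2\leq1.01\Delta.$$
Since $s\leq r-s$, equation \eqref{eq-sum} gives $\Delta(\bv-\bw)\geq0.49\Delta$. So $\bv-\bw$ is semistable and $\bw$ is admissible. By \ref{N3} and \eqref{eq-z},
$$3Rt\geq\theta(\bw)-t\,d(\bw)\geq s\big(0.49\Delta+0.99\|b\|\sqrt\Delta\big)\geq0.16\,rM.$$
This proves the bound on $t$ and the first two inequalities of \eqref{eq-t}. These two imply the third.
\end{proof}

In particular, $\sigma$ is defined. Write $\cA=\cA_{-t}$.

\subsection{Tame sheaves}
Call a sheaf \emph{tame} if its slopes are at least $-t/(100r)$ and all its torsion subsheaves have $\theta\leq0$. Tame sheaves lie in $\cA$ and have no nonzero zero-dimensional subsheaves. They are closed under extensions and direct summands. If $Y$ is tame, then so are $Y_+$ and $Y/Y_+$. A short sequence of tame sheaves is exact in $\Coh(X)$ if and only if it is exact in $\cA$.

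The next lemma is a variant of the bounds on higher rank walls in \cite{ABCH}, \cite{CH16} and \cite{Bo16}.

\begin{lemma}\label{lem-tame}
\begin{enumerate}
\item A $\sigma$-semistable object of $\cA$ of class $\bv$ is a tame sheaf.
\item Let $Y$ be a direct summand of a tame sheaf of class $\bv$, and let $S$ be $Y^>$ or $Y^\geq$. Then $S$ and $Y/S$ are tame sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
We make two observations. First, if all quotients of $S\in\cA$ have $\theta\geq0$, then the slopes of $H^0(S)$ are at least $-t/(100r)$. Otherwise the last slope Harder--Narasimhan factor $G$ of $H^0(S)$ is a quotient of $S$ in $\cA$ with $-t<\mu(G)<-t/(100r)$. By \eqref{eq-theta} and \eqref{eq-t},
$$\theta(G)/r(G)\leq-t^2/(200r)+\Delta_b(\bv)<0,$$
a contradiction.

Second, if $E\in\cA$ has class $\bv$ and the slopes of $H^0(E)$ are at least $-t/(100r)$, then $E$ is a sheaf. Indeed, if $H^{-1}(E)$ has rank $n$, then
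$$-nt\geq d(H^{-1}(E))=d(H^0(E))\geq-(r+n)t/(100r),$$
which forces $n=0$.

A torsion subsheaf of a sheaf in $\cA$ is a subobject, so these observations prove (1). For (2), let $Y\oplus Y'$ be tame of class $\bv$. Both $H^0(S)$ and the quotient sheaf $H^0(Y/S)$ of $Y$ satisfy the slope bound. Hence $S\oplus Y/S\oplus Y'$ is a sheaf. The torsion condition holds for $S$ because $S$ is a subsheaf of $Y$. It holds for $Y/S$ because all subobjects of $Y/S$ have $\theta\leq0$.
\end{proof}

For $0<s\leq r$ and $c\in H^\perp$, define
$$g_s(c)=s\Delta-b\cdot c-\frac{\|c\|^2}{2s},\qquad f(s)=\max\{g_s(c):\|c\|^2\leq2s(r-s)\Delta\}.$$
Note that $0<f(s)\leq rM$.

\begin{lemma}\label{lem-estimates}
Let $E=Y_1\oplus\cdots\oplus Y_n$ be a tame sheaf of class $\bv$, where each $Y_i$ is nonzero and lies in $\cF$ or in $\cQ$. Suppose $\theta(E_+)\leq0$. Put $\ell=d(E_+)$ and $s=r(E/E_+)$.
\begin{enumerate}
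\item We have $0.96\,t\ell\leq f(s)$ and $\ell\leq21R$.
\item If $r(Y_i)>0$, then $|\mu(Y_i)|\leq\ell$ and $\Delta(Y_i)\geq-\frac12\ell^2$.
\item If $r(Y_i)=0<r(Y_j)$, then $\chi(Y_i,Y_j)\leq-2$ and $\chi(Y_j,Y_i)\leq-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsion subsheaf $T\subset E$ has $\theta(T)\leq0$ and $\|c_1(T)\|\leq\Gamma d(T)\leq\Gamma\ell$. By \eqref{eq-t},
\begin{equation}\label{eq-torsion}
z(T)\leq-(t-\Gamma\|b\|)\,d(T)\leq-10\,r\sqrt\Delta\,\|c_1(T)\|.
\end{equation}
In particular $z(Y_i)\leq z(\bar Y_i)$. Summing \eqref{eq-bog} gives
\begin{equation}\label{eq-spread}
\sum_{r(Y_i)>0}\frac{\|c(\bar Y_i)\|^2}{2r(Y_i)}\leq r\Delta+\ell^2.
\end{equation}

(1) Write $E=F\oplus Q$ with $Q=E_+$. Then $\|c(F)+c(\bar Q)\|\leq\Gamma\ell$. Apply \eqref{eq-spread} to this decomposition. It shows that the smaller of $\|c(F)\|$ and $\|c(\bar Q)\|$ is at most $\sqrt{2s(r-s)\Delta}+\ell\sqrt{r/2}$, which also holds if $\bar Q=0$. Therefore
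$$\|c(F)\|\leq\sqrt{2s(r-s)\Delta}+r\Gamma\ell.$$
Tameness gives $\ell=-d(F)\leq t/100$. Using $\theta(F)\geq0$, \eqref{eq-bog} and \eqref{eq-t}, we find
$$t\ell\leq g_s(c(F))+\tfrac12\ell^2\leq f(s)+r\Gamma\|b\|\ell+\tfrac12\ell^2\leq f(s)+\big(\tfrac1{30}+\tfrac1{200}\big)t\ell.$$
Since $f(s)\leq rM\leq20Rt$, this proves (1).

(2) The bound $|\mu(Y_i)|\leq\ell$ is clear, and the slopes of $Y_i$ lie in $[-\ell,\ell]$. We now know $\Gamma\ell\leq0.07\sqrt\Delta$. So by \eqref{eq-spread}, the total slopes $\nu_i$ of $Y_i$ and $\bar\nu_i$ of $\bar Y_i$ are within distance $2r\sqrt\Delta$ of $\nu$. If $T$ is the torsion of $Y_i$, then
$$r(Y_i)\big(\Delta(Y_i)-\Delta(\bar Y_i)\big)=\tfrac12c_1(T)\cdot(\nu_i+\bar\nu_i-2\nu)-z(T),$$
which is nonnegative by \eqref{eq-torsion}. Thus $\Delta(Y_i)\geq\Delta(\bar Y_i)\geq-\frac12\ell^2$.

(3) Let $C=c_1(Y_i)\neq0$. A point $\eta$ with $C\cdot\eta=\frac12$ has distance at least $1/(2\|C\|)$ from $\Lambda$, so $\|C\|\geq1/(2R)$. After division by $r(Y_j)$, the two Euler characteristics are
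$$z(Y_i)-C\cdot(\nu_j-\nu)\pm\tfrac12K_X\cdot C\leq-7r\sqrt\Delta\,\|C\|\leq-2.\qedhere$$
\end{proof}

\subsection{Semistability along the wall}

\begin{proposition}\label{prop-key}
Let $E$ be a tame sheaf of class $\bv$. Then $\theta(E_+)\geq0$. If equality holds and $E_+\neq0$, then the class of $E/E_+$ is admissible.
\end{proposition}

\begin{proof}
Put $Q=E_+$ and $F=E/Q$, and assume $Q\neq0$ and $\theta(Q)\leq0$. By \ref{N3}, it suffices to prove that $[F]$ is admissible. The Harder--Narasimhan filtration of $F$ gives \ref{A1}. Lemma \ref{lem-estimates}(1), applied to $F\oplus Q$, gives \ref{A3}. It remains to check \ref{A2}.

Suppose $r(Q)>0$. If the torsion $T$ of $Q$ is nonzero, then Lemma \ref{lem-estimates}(3), applied to $F\oplus T\oplus\bar Q$, provides a nonsplit extension
$$0\to\bar Q\to Q'\to T\to0.$$
The sheaf $Q'$ is tame, lies in $\cQ$ and has the class of $Q$. Its torsion is a proper subsheaf of $T$. Passing from $Q$ to $Q'$ either lowers the degree of the torsion, or preserves $c_1(\bar Q)$ and raises $\ch_2(\bar Q)$ by at least $1$. By \eqref{eq-bog}, this can be repeated only finitely often. We arrive at a torsion-free sheaf in $\cQ$, whose Harder--Narasimhan filtration gives \ref{A2}.

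Suppose $r(Q)=0$, and write $c_1(Q)=C_1+\cdots+C_n$ with the $C_i$ integral curves and $n\geq1$. We must show $n=1$. Let $\bw_i$ be a semistable class of rank $r$ with $c_1(\bw_i)=c_1(\bv)-C_i$ and $\Delta(\bw_i)\leq15\kappa$. It is admissible. Since $\|C_i\|^2\leq441\kappa$, we have $z(\bw_i)\geq-100r\kappa$. So \ref{N3} gives $(th-b)\cdot C_i\geq r(\Delta-100\kappa)$. On the other hand, $z(F)\leq\frac12(21R)^2$, and therefore
$$0\leq\theta(F)\leq221\kappa+r\Delta-nr(\Delta-100\kappa).$$
This forces $n=1$.
\end{proof}

\begin{corollary}\label{cor-semistable}
Every semistable sheaf of class $\bv$ is $\sigma$-semistable. If $\theta(\bw)<0$ for all admissible $\bw$, then every $\sigma$-semistable object of $\cA$ of class $\bv$ is a semistable sheaf.
\end{corollary}

\begin{proof}
A semistable sheaf $E$ of class $\bv$ is tame. By Lemma \ref{lem-tame}, so are $S=E^>$ and $T=E/S$. As $S\in\cF$, we have $(S\oplus T)_+=T_+$. The quotient $T/T_+$ of $E$ lies in $\cF$, so it has $p=0$ and is an extension of Jordan--H\"older factors of $E$. By \ref{N2} and Proposition \ref{prop-key},
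$$-\theta(S)=\theta(T)=\theta(T_+)\geq0.$$
Hence $S=0$ and $E$ is $\sigma$-semistable.

Conversely, a $\sigma$-semistable object $E$ of class $\bv$ is a tame sheaf with $\theta(E_+)\leq0$. If $E_+\neq0$, then Proposition \ref{prop-key} gives an admissible class on which $\theta$ vanishes.
\end{proof}

\section{Orthogonal curves}\label{sec-curves}

\subsection{Extensions}
We keep the notation of \S\ref{sec-bound}. The following lemma supplies all the extensions we need.

\begin{lemma}\label{lem-chain}
Let $F_1,F_2\in\cF$ and $Q_1,Q_2\in\cQ$ be tame sheaves whose classes sum to $\bv$, with $F_2,Q_1\neq0$ and $\theta(Q_1\oplus Q_2)=0$. If $\Ext^1(F_1,F_2)=\Ext^1(Q_1,Q_2)=0$, then $\chi(Q_1,F_2)\leq-2$.
\end{lemma}

\begin{proof}
Suppose $\chi(Q_1,F_2)\geq-1$. In the chain $F_1,F_2,Q_1,Q_2$, each adjacent pair then has Euler characteristic at least $-1$ in some order. Discard $F_1$ or $Q_2$ if it is zero. By Lemma \ref{lem-estimates}(3), the remaining terms have positive rank. For adjacent terms $Y,Y'$, inequality \eqref{eq-euler} and Lemma \ref{lem-estimates}(2) give
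$$\Delta(Y)+\Delta(Y')+\tfrac14\|\xi(Y)-\xi(Y')\|^2\leq\kappa+3\ell^2,$$
where $\ell\leq21R$. Put $k=\kappa+4\ell^2\leq1765\kappa$. All the discriminants are at least $-\frac12\ell^2$. So every term satisfies $\Delta(Y)\leq k$ and $\|\xi(Y)-\xi(F_2)\|\leq4\sqrt k$. Since $\sum r(Y)\xi(Y)=0$, equation \eqref{eq-z} yields
$$r\Delta\leq\sum_Yr(Y)\big(\Delta(Y)+\tfrac12\|\xi(Y)-\xi(F_2)\|^2\big)\leq9rk.$$
This contradicts $\Delta\geq10^5\kappa$.
\end{proof}

\subsection{Construction of curves}
Call $(F,Q)$ a \emph{critical pair} if $F\in\cF$ and $Q\in\cQ$ are nonzero tame sheaves with $[F]+[Q]=\bv$ and $\theta(Q)=0$. By Proposition \ref{prop-key}, $[F]$ is then admissible, so only finitely many classes occur.

Conversely, every admissible $\bw$ with $\theta(\bw)=0$ comes from a critical pair: take direct sums of the sheaves in Definition \ref{def-adm}. Their slopes are at least $-21R\geq-t/(100r)$. If $Q$ is a line bundle on an integral curve, its nonzero subsheaves have finite colength, so they have $\theta\leq\theta(Q)=0$.

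\begin{proposition}\label{prop-curve}
Suppose $\theta$ is rational and vanishes on an admissible class. Then there is a critical pair $(F,Q)$ of $\sigma$-semistable sheaves with $\dim\Ext^1(Q,F)\geq2$ such that every nonsplit extension $0\to F\to E\to Q\to0$ is a semistable sheaf.
\end{proposition}

\begin{proof}
Choose a critical pair $(F,Q)$ with $\psi(Q)$ minimal. Keeping the two classes fixed, choose $F$ to minimize $(\theta,\Im Z)(F^\geq)$ and choose $Q$ to minimize $(\theta,-\Im Z)(Q^>)$. These minima exist: both functions take discrete values because $\theta$ is rational, the first coordinates are nonnegative, and the second coordinates are bounded.

\emph{Step 1: decomposing $F$.} If $F$ is $\sigma$-semistable, put $F_1=0$ and $F_2=F$. Otherwise put $F_1=F^\geq$ and $F_2=F/F_1$, so that $\theta(F_1)>0$. In both cases $F_1$ and $F_2$ are tame by Lemma \ref{lem-tame}, $F_1\in\cF$, $F_2\neq0$, and all subobjects of $F_2$ have $\theta\leq0$. We claim that $F_2\in\cF$ and $\Ext^1(F_1,F_2)=0$.

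We may assume $F$ is $\sigma$-unstable, so nonzero subobjects of $F_2$ have $\theta<0$. Proposition \ref{prop-key}, applied to $F_1\oplus F_2\oplus Q$, gives $\theta((F_2)_+)\geq0$. Hence $(F_2)_+=0$. Now a nonsplit extension $0\to F_2\to F'\to F_1\to0$ would give a critical pair $(F',Q)$. By Lemma \ref{lem-flip} in $\cA$, with $\varphi=(\theta,\Im Z)$, this contradicts the choice of $F$.

\emph{Step 2: decomposing $Q$.} If $Q$ is $\sigma$-semistable, put $Q_1=Q$ and $Q_2=0$. Otherwise put $Q_1=Q^>$ and $Q_2=Q/Q_1$, so that $\theta(Q_2)<0$. In both cases $Q_1$ and $Q_2$ are tame, $Q_2\in\cQ$, $Q_1\neq0$, and all quotients of $Q_1$ in $\cA$ have $\theta\geq0$. We claim that $Q_1\in\cQ$ and $\Ext^1(Q_1,Q_2)=0$.

We may assume $Q$ is $\sigma$-unstable, so nonzero quotients of $Q_1$ in $\cA$ have $\theta>0$. Proposition \ref{prop-key}, applied to $F\oplus Q_1\oplus Q_2$, gives $\theta(Q_1/(Q_1)_+)\leq0$. Hence $Q_1=(Q_1)_+$. A nonsplit extension $0\to Q_2\to Q'\to Q_1\to0$ would contradict the choice of $Q$, by Lemma \ref{lem-flip} with $\varphi=(\theta,-\Im Z)$.

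\emph{Step 3: conclusion.} By Lemma \ref{lem-chain}, $\dim\Ext^1(Q_1,F_2)\geq2$. Take any nonsplit extension
$$0\to F_2\to Y\to Q_1\to0,$$
and put $E=F_1\oplus Y\oplus Q_2$. This is a tame sheaf of class $\bv$, and $E_+=Y_+\oplus Q_2$. By Steps 1 and 2, every subobject of $Y$ in $\cA$ has $\theta\leq\theta(Q_1)$. Therefore $\theta(E_+)\leq\theta(Q)=0$, and equality holds by Proposition \ref{prop-key}. Lemma \ref{lem-flip} in $\Coh(X)$ gives $\psi(Y_+)<\psi(Q_1)$, so $\psi(E_+)<\psi(Q)$.

If $E_+$ were nonzero, the critical pair $(E/E_+,E_+)$ would contradict the minimality of $\psi(Q)$. Thus $E$ is semistable. By Corollary \ref{cor-semistable} it is $\sigma$-semistable, so its direct summands have $\theta=0$. This forces $F_1=Q_2=0$. Hence $F=F_2$ and $Q=Q_1$ are $\sigma$-semistable, and the arbitrary nonsplit extension $Y=E$ is semistable.
\end{proof}

A line in $\PP\Ext^1(Q,F)$ now gives a family of semistable sheaves
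\begin{equation}\label{eq-family}
0\to F\boxtimes\OO_{\PP^1}(1)\to\cE\to Q\boxtimes\OO_{\PP^1}\to0.
\end{equation}
It satisfies $\deg_\cE\theta'=-\theta'(F)$ for all $\theta'\in\Theta$. We need one more curve, for \ref{N1}.

\begin{lemma}\label{lem-point}
There is a family $\cE$ of semistable sheaves of class $\bv$ over $\PP^1$ with $\deg_\cE\theta'=r\,\theta'(\pt)$ for all $\theta'\in\Theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-exist}, there is a semistable sheaf $V$ of class $\bv+2r\,\pt$. Fix a slope Jordan--H\"older filtration of $V$ with torsion-free factors, and a point $x$ where all the factors are locally free.

We claim that every saturated subsheaf $S\subset V$ with $d(S)=0$ is a subbundle near $x$. We induct on the length of the filtration. Let $G$ be its first term. The map $G\to V/S$ is zero or injective. If it is zero, apply induction to $S/G\subset V/G$. Otherwise $S\oplus G$ has finite colength in its saturation $S'$. Near $x$ the sheaf $S\oplus G$ is reflexive, so it equals $S'$ there. By induction $S'$ is a subbundle near $x$, and the claim follows.

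Let $\zeta$ be a scheme of length $2$ supported at $x$. For $S$ as above, $S\cap(V\otimes I_\zeta)=S\otimes I_\zeta$. Tensoring by $I_\zeta$ lowers the reduced Hilbert polynomials of both $S$ and $V$ by $2$, so $V\otimes I_\zeta$ is semistable of class $\bv$. As $\zeta$ varies, these sheaves form the kernel $\cE$ of a surjection
$$(V\otimes I_x)\boxtimes\OO_{\PP^1}\to V|_x\boxtimes\OO_{\PP^1}(1).$$
Hence $[R\pi_{X*}\cE]=\bv-r\,\pt$.
\end{proof}

\subsection{Proofs of the main theorems}
For a class $\bx$ with $d(\bx)<0$, define $t(\bx)$ by $\theta_{t(\bx),b_D}(\bx)=0$. Every admissible class has $p<0$, and $p$ vanishes on the factors in \ref{N2}. So $\theta_{t,b_D}\in\cN$ for $t\gg0$. By Lemma \ref{lem-large} and finiteness, we may define
$$t^*=\max\{t(\bw):\bw\text{ admissible},\ d(\bw)<0\}.$$
Then $\theta_{t,b_D}\in\cN$ for $t\geq t^*$, and it is negative on all admissible classes for $t>t^*$.

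\begin{proof}[Proof of Theorem \ref{thm-wall}]
For $t>t^*$, Corollary \ref{cor-semistable} shows that the semistable objects of class $\bv$ along $W_t$ are exactly the semistable sheaves. Such a $W_t$ is not an actual wall, since the direct sum of the two ends of a destabilizing sequence would not be a semistable sheaf.

Apply Proposition \ref{prop-curve} to the rational functional $\theta_{t^*,b_D}$. Since $p(F)<0$ and $\theta_{t^*,b_D}(F)=0$, we have $d(F)<0$. The members of \eqref{eq-family} are therefore destabilized along $W_{t^*}$, where they are all $S$-equivalent to $F\oplus Q$. For rational $\theta_{t,b_D}$ with $t>t^*$, the family has positive degree. Sheaves defining the same point of $M_{H,D}(\bv)$ are $S$-equivalent for $\sigma_{t,b_D}$. By Theorem \ref{thm-pos}, the map $\PP^1\to M_{H,D}(\bv)$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nef}]
Let $\Theta'\subset\Theta$ be the rational subspace defined by \ref{N2}. Fix a rational $\theta_0=\theta_{t,b_D}$ with $t>t^*$. It is an interior point of $\cN$ in $\Theta'$. The rational points with $\theta(\pt)>0$ are dense in $\cN$, and they are nef by Corollary \ref{cor-semistable} and Theorem \ref{thm-pos}. So all of $\cN$ is nef.

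A nef class satisfies \ref{N1} by Lemma \ref{lem-point}. It also satisfies \ref{N2}. To see this, take the constant family over $\PP^1$ of the direct sum of the Jordan--H\"older factors, and twist one summand by $\OO_{\PP^1}(\pm1)$.

Suppose the cone of nef classes is larger than $\cN$. It is convex with nonempty interior in $\Theta'$, so it contains a rational $\theta_1\notin\cN$ with $\theta_1(\pt)=1$. The segment from $\theta_0$ to $\theta_1$ leaves $\cN$ at a rational point $\theta\neq\theta_0,\theta_1$, and $\theta$ vanishes on an admissible class. Let $(F,Q)$ be the pair given by Proposition \ref{prop-curve}. Then $\theta_0(F)<0=\theta(F)$, so $\theta_1(F)>0$. Thus $\theta_1$ has negative degree on \eqref{eq-family}, a contradiction.

Finally, a facet contained in $\theta(\pt)=0$ is cut out by the family of Lemma \ref{lem-point}. For any other facet, apply Proposition \ref{prop-curve} to a rational point of its relative interior with $\theta(\pt)=1$.
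\end{proof}

\section{Extremal characters}\label{sec-extremal}

In this section $\Delta\geq10^5\tk$. Adding an element of $\Lambda\cap H^\perp$ to $c_1(\bx)$ preserves $r(\bx)$ and $d(\bx)$, and it can move $c(\bx)$ to within distance $\tilde R$ of any given point of $H^\perp$.

\subsection{The extremal slope}
We recall the definition from \cite[\S3]{CH18}. Say that $\bx$ satisfies (E) if $0<r(\bx)\leq r$ and, in case $r(\bx)=r$, the class $c_1(\bv)-c_1(\bx)$ is effective. Let $\mu^-$ be the largest negative value of $\mu$ on classes satisfying (E). An extremal character $\be$ minimizes $\Delta_{b_D}$ among the semistable classes of slope $\mu^-$ satisfying (E). The rank is also maximized in \cite{CH18}, but this does not affect the wall.

Let $\epsilon>0$ generate $h\cdot\Lambda$, so $\epsilon\leq2R$. Put
$$\deg\bx=h\cdot c_1(\bx)/\epsilon,\qquad m=\gcd(r,\deg\bv),\qquad r_0=r/m,\qquad\delta=\epsilon/r_0.$$
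The values of $d$ form the group $\delta\Z$, and the ranks of the classes with $d=-\delta$ form one residue class modulo $r_0$. Let $s_0$ be the largest rank of such a class satisfying (E). Then $s_0\geq r-r_0$, and $s_0<r$ unless $r_0=1$.

Suppose $\bx$ satisfies (E) and $d(\bx)=-k\delta<0$. Then $ks_0\equiv r(\bx)\pmod{r_0}$. If $ks_0<r(\bx)$, then $ks_0\leq r-r_0\leq s_0$, so $k=1$, contrary to the choice of $s_0$. Consequently $\mu^-=-\delta/s_0$, and the ratio
\begin{equation}\label{eq-ratio}
q(\bx)=\frac{\mu(\bx)}{\mu^-}=\frac{ks_0}{r(\bx)}\quad\text{is either $1$ or at least }1+\frac1m.
\end{equation}
A class of slope $\mu^-$ and rank at most $r$ has $|d|\leq r\delta/s_0\leq2\epsilon$, so it satisfies \ref{A3}.

\subsection{The coprime case}

\begin{proposition}\label{prop-coprime}
Suppose $m=1$. If $\bw$ is admissible and some $\theta_{t,b}\in\cN$ vanishes on $\bw$, then
\begin{enumerate}
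\item $\bw$ is the class of a slope semistable sheaf of slope $\mu^-$, and
\item $\bv-\bw$ is the class of a slope semistable torsion-free sheaf or of a line bundle on an integral curve.
\end{enumerate}
Hence $\theta\in\Theta$ is nef if and only if $\theta(\pt)\geq0$ and $\theta(\bw)\leq0$ for all $\bw$ satisfying \textup{(1)} and \textup{(2)}.
\end{proposition}

\begin{proof}
We first show $t\delta\geq0.99f(s_0)$. Put $\gamma=\sqrt{\tk/\Delta}\leq1/300$, so that $\gamma\Delta\geq300\tk$ and $\tilde R\leq\gamma\sqrt\Delta$. The maximum $f(s_0)$ is attained at a point $c$ of the segment $[0,s_0b]$. Testing a vector of length $\sqrt\Delta$ shows $f(s_0)\geq\|b\|\sqrt\Delta$. Choose a semistable class $\bw_0$ with
$$r(\bw_0)=s_0,\quad d(\bw_0)=-\delta,\quad\Delta(\bw_0)\leq15\kappa,\quad\|c(\bw_0)-(1-2\gamma)c\|\leq\tilde R.$$
Then $\|c(\bw_0)\|\leq(1-\gamma)\sqrt{2s_0(r-s_0)\Delta}$. By \eqref{eq-sum}, $\Delta(\bv-\bw_0)\geq\gamma\Delta-15\kappa>14\kappa$, so $\bw_0$ is admissible. By \ref{N3} and the concavity of $g_{s_0}$,
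\begin{align*}
t\delta&\geq g_{s_0}(c(\bw_0))-15s_0\kappa\\
&\geq(1-2\gamma)f(s_0)+2\gamma s_0\Delta-\tilde R\|b\|-\tfrac12\tilde R^2-15s_0\kappa\ \geq\ (1-3\gamma)f(s_0).
\end{align*}

Now put $s=r(\bw)$ and $d(\bw)=-k\delta$. Since $m=1$, we have $k\geq1$. Lemma \ref{lem-estimates}(1), applied to a critical pair for $\bw$, gives
\begin{equation}\label{eq-gap}
f(s)\geq0.96\,kt\delta\geq0.95\,kf(s_0).
\end{equation}
Write $ks_0=s+jr$, where $0\leq j\leq k-1$. Suppose $j\geq1$. Then $ks_0\geq2s$ and $k(r-s_0)\geq r-s$. So $\lambda=\sqrt2/k$ satisfies
$$s_0\geq\lambda s\qquad\text{and}\qquad s_0(r-s_0)\geq\lambda^2s(r-s).$$
The first inequality gives $g_{s_0}(\lambda c')\geq\lambda g_s(c')$ for all $c'$. The second then gives $f(s_0)\geq\lambda f(s)$, contradicting \eqref{eq-gap}. Thus $j=0$ and $\mu(\bw)=\mu^-$.

Each summand of $\bw$ in \ref{A1} has slope at most $\mu^-$, hence equal to $\mu^-$. This proves (1). The integer $s_0\deg\bx-r(\bx)\deg\bw_0$ equals $1$ for $\bx=\bv-\bw$, and it is positive for each summand in \ref{A2}. So there is only one summand, which proves (2).

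Classes satisfying (1) and (2) are admissible. Every facet of $\cN$ other than $\theta(\pt)=0$ contains some $\theta_{t,b}$. The last assertion therefore follows from Theorem \ref{thm-nef}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}
Put $b=b_D$. We must compare $t^*$ with $t(\be)$. Comparing $\be$ with a semistable class of rank $s_0$ from Lemma \ref{lem-exist} gives
\begin{equation}\label{eq-e}
\Delta_b(\be)\leq
\begin{cases}
15\tk&\text{if $s_0<r$ or $X$ has Picard rank one,}\\
15\kappa+\frac12\big(\|b\|+2\sqrt\kappa/r\big)^2&\text{if $s_0=r$.}
\end{cases}
\end{equation}
The second line uses a curve $C$ with $h\cdot C=\epsilon$, which has $\|C\|\leq2\sqrt\kappa$. In Steps 1 and 2 we assume the hypothesis of part (1) or part (2).

\emph{Step 1: $t(\be)\leq t^*$.} It suffices to check \ref{A2} for $\be$. If $r(\be)=r$, then $c_1(\bv-\be)$ is an effective class of minimal degree, so it is the class of an integral curve. If $r(\be)<r$, then $s_0<r$. By \eqref{eq-e}, $\Delta(\be)\leq15\tk$ and $\|\xi(\be)\|\leq\|b\|+6\sqrt{\tk}$, while $\xi(\be)=0$ in Picard rank one. Under either hypothesis, \eqref{eq-sum} gives
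$$\Delta(\bv-\be)\geq\Delta-15\tk-\tfrac{r-1}2\|\xi(\be)\|^2>14\kappa.$$
So $\bv-\be$ is semistable.

\emph{Step 2: $t^*\leq t(\be)$.} Let $\bw$ be admissible with $t(\bw)=t^*$. Its summands with $d=0$ have $\theta_{t^*,b}\leq0$. So some semistable summand $\bx$ has $d(\bx)=-k\delta<0$ and $t(\bx)\geq t^*$. This class satisfies (E), and we show $t(\bx)\leq t(\be)$. If $q(\bx)=1$, this follows from \eqref{eq-theta} and the definition of $\be$. Assume $q=q(\bx)>1$. Since $|\mu(\bx)|\leq21R$ and $|\mu^-|\leq2R$, equation \eqref{eq-theta} gives
$$|\mu^-|\,t(\bx)\leq\Delta_b(\bv)/q+21\kappa,\qquad|\mu^-|\,t(\be)\geq\Delta_b(\bv)-\Delta_b(\be).$$
It is therefore enough to have
\begin{equation}\label{eq-enough}
(1-1/q)\,\Delta_b(\bv)\geq\Delta_b(\be)+21\kappa.
\end{equation}

Assume the hypothesis of (2). If $s_0<r$, then $1-1/q\geq1/(r+1)$ by \eqref{eq-ratio}, and \eqref{eq-enough} follows from $\Delta\geq36(r+1)\tk$. If $s_0=r$, then $q=kr/r(\bx)\geq r/(r-1)$, and \eqref{eq-enough} follows from
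$$\Delta\geq\tfrac{r-1}2\|b\|^2+2\|b\|\sqrt\kappa+37r\kappa.$$
Both lower bounds on $\Delta$ are implied by the hypothesis.

Assume instead that $X$ has Picard rank one. If $k\geq2$, then
$$q\geq\max\{1+1/m,\ 2-2/m\}\geq4/3,$$
and \eqref{eq-enough} holds. If $k=1$, then $r(\bx)<s_0$, and we raise the rank by an extension argument of the kind used by Yoshioka \cite{Y99}. Let $V$ be the double dual of a semistable sheaf of class $\bx$. Then $t(V)\geq t(\bx)$, and every nonzero subsheaf of $V$ has $d\leq-\delta$. Let $G$ be semistable of rank $r_0$ with $d(G)=0$ and $14\kappa<\Delta(G)\leq15\kappa$. It is slope stable, because its rank and degree are coprime. By \eqref{eq-euler}, there is a nonsplit extension
$$0\to V\to V'\to G\to0.$$
A nonzero subsheaf of $V'$ with $d\geq0$ would map isomorphically onto a subsheaf of finite colength in $G$. Since $V$ is locally free, this would split the extension. So every nonzero subsheaf of $V'$ has $d\leq-\delta$, and $V'$ is slope stable. Moreover,
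$$t(V')=t(V)+r_0(\Delta-\Delta(G))/\delta>t(V).$$
Repeating this, we reach a semistable class of rank $s_0$ and slope $\mu^-$. It satisfies (E), since first Chern classes are determined by their degrees. Hence $t(\bx)\leq t(\be)$. This proves (1) and (2).

\emph{Step 3: sharpness.} Under the hypotheses of (3), $m=1$ and $s_0=r-1>r/2$. Suppose $t^*=t(\be)$, and let $\bw$ be admissible with $t(\bw)=t^*$. By Proposition \ref{prop-coprime}, $\bw$ has slope $\mu^-$ and rank $r-1$, and both $\bw$ and $\bv-\bw$ have nonnegative discriminant. By \eqref{eq-theta} and \eqref{eq-e}, $\Delta_b(\bw)=\Delta_b(\be)\leq15\tk$, so $\|\xi(\bw)\|\geq\|b\|-6\sqrt{\tk}$. Now \eqref{eq-sum} gives
$$\Delta\geq\tfrac{r-1}2\big(\|b\|-6\sqrt{\tk}\big)^2-\kappa>\tfrac{r-1}2\big(\|b\|-15\sqrt{\tk}\big)^2,$$
contrary to the hypothesis.\qed

\section{An example on the quadric}\label{sec-example}

Let $X=\PP^1\times\PP^1$ and $H=(1,1)$, and let $\bv$ have rank $2$ and $c_1=(1,0)$. Coskun and Huizenga \cite[\S7]{CH18} describe the part of the nef cone of $M_H(\bv)$ that comes from a bounded range of twisting divisors, for $c_2$ large in terms of that range. We describe the whole cone. Here $R=1$, $\Gamma^2=2$, $\|K_X\|^2=8$ and $\tilde R^2=\frac12$, so $\tk=\frac{23}2$. Also $\Delta=c_2/2$.

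\begin{proposition}
If $c_2\geq23\cdot10^5$, then $\theta\in\Theta$ is nef if and only if $\theta(\pt)\geq0$ and
$$\theta(\OO_X(n,-n))\leq0\qquad\text{for all $n\in\Z$ with }n(2n-1)\leq c_2.$$
Each of these inequalities defines a facet.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop-coprime}. The classes of slope $\mu^-$ are those of degree $0$. In rank one, the semistable ones are $[\OO_X(n,-n)]-j\,\pt$ with $j\geq0$. The complementary class has rank one and discriminant $c_2-n(2n-1)-j$, which must be nonnegative. The inequalities with $j>0$ follow from those with $j=0$.

In rank two, the complementary class is supported on a fiber, so $c_1(\bw)$ is $(0,0)$ or $(1,-1)$. The Bogomolov inequality gives $c_2(\bw)\geq0$. So $\bw$ is obtained from $2[\OO_X]$ or $[\OO_X]+[\OO_X(1,-1)]$ by subtracting points, and its inequality is redundant.

The classes of degree $0$ form a space dual to $\Theta$. In it, the characters $(1,(n,-n),-n^2)$ lie on a parabola whose axis has direction $-\pt$. Hence these characters and $-\pt$ all span extremal rays of the cone they generate.
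\end{proof}

The number of facets is therefore asymptotic to $\sqrt{2c_2}$.

\end{document}
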